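\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\nolinenumbers

\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\Pol{\mathcal P}
\newcommand\Ot{\widetilde O}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\SetKwProg{Fn}{function}{}{}
\SetKwFunction{Profile}{Profile}
\SetKwFunction{UnifDAG}{UnifDAG}

\title{Linear-time exact sampling of directed acyclic graphs with any number of edges}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
We generate a uniform random labelled directed acyclic graph with $n$ vertices and $m$ edges in expected time $O(n+m)$, for every $0\le m\le\binom n2$. The algorithm is exact, uses only fair bits and integer arithmetic, and consumes a number of random bits asymptotic to the entropy. Its main ingredient is a splicing operation that turns two exact samples into a larger one. When the number of edges is not prescribed, we reduce the number of random bits in excess of the entropy from $o(n^2)$ to $2+o(1)$.
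\end{abstract}

\section{Introduction}

Uniform samplers provide test inputs for programs and null models for statistics. Most of them are built with the recursive method~\cite{NW}, with Markov chains, or with Boltzmann models~\cite{DFLS}. Two obvious bounds limit their efficiency: a sampler must write its output, and it must read at least as many random bits, on average, as the entropy of that output. For Erd\H os--R\'enyi graphs, the first bound is attained by an exact algorithm in the sparse range as well as the dense one~\cite{BF}.

We consider labelled directed acyclic graphs (DAGs), which were counted by Robinson~\cite{Rob} and Stanley~\cite{Sta}. Their uniform generation was approached first with Markov chains~\cite{MDB}, then with the recursive method~\cite{KM,TVK}. Recently, Gabryelski, Go{\l}\k{e}biewski and P\'epin~\cite{GGP} extended Boltzmann sampling to graphic generating functions. They obtained a sampler for DAGs with $n$ vertices that needs no preprocessing and uses $\frac{n^2}2+o(n^2)$ random bits, given exact real arithmetic.

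A uniform DAG has about $n^2/4$ edges, whereas the DAGs met in applications are usually sparse. Much less is known when the number $m$ of edges is prescribed. Rejection from uniform digraphs is efficient only up to $m\approx n$, after which acyclicity becomes exponentially unlikely~\cite{DPRRW}. To our knowledge, the only exact sampler published for all $m$ is that of Genitrini, P\'epin and Viola~\cite{GPV,PV}. It first fills a table of large integers indexed by the numbers of vertices, edges and sources.

Our main result is an \textbf{optimal sampler for the whole range of $m$}. Let $a_{n,m}$ be the number of DAGs on $\{1,\dots,n\}$ with $m$ edges, and let $a_n=\sum_m a_{n,m}$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $n$ and $0\le m\le\binom n2$, returns an exactly uniform DAG with $n$ vertices and $m$ edges in expected time $O(n+m)$. The expected number of random bits it reads is $(1+o(1))\log_2a_{n,m}$ as $m\to\infty$, uniformly in $n$.
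\end{theorem}

The time bound holds on a word RAM with fair random bits, and it includes all precomputation. Our second result concerns the setting of~\cite{GGP} itself, where we \textbf{match the entropy up to an additive constant}.

\begin{theorem}\label{thm:free}
There is an algorithm that returns an exactly uniform DAG with $n$ vertices in expected time $O(n^2)$, reading at most $\log_2a_n+2+o(1)$ random bits on average.
\end{theorem}

No sampler can use fewer than $\log_2a_n$ bits. The general guarantee for the optimal sampler of Knuth and Yao, which ignores running time, is $\log_2a_n+2$~\cite{KY}.

To prove Theorem~\ref{thm:main}, we reduce the problem to drawing a uniform point of a polytope. Two independent points, laid over one another, can usually be spliced into an exactly uniform point of higher dimension. Splicing requires no knowledge of counting sequences or singularities. The operation adapts the exchange of tails of Karlin and McGregor~\cite{KMcG} and of Gessel and Viennot~\cite{GV}. Joining paths at a crossing has also been used to simulate diffusion bridges~\cite{BS}. Other borrowed ideas are credited where they appear.

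Section~\ref{sec:def} introduces the polytope and proves estimates that are uniform in the edge density. Section~\ref{sec:splice} describes and analyses the splicing sampler. Section~\ref{sec:exact} proves the two theorems.

\section{Definitions and basic properties}\label{sec:def}

We write $[a..b]=\{a,\dots,b\}$. The letters $c$ and $C$ denote positive constants, and $\Ot$ hides a constant power of $\log n$. No constant depends on $n$, $m$ or the weight $w$ below. We assume that $n$ is large, since bounded sizes can be tabulated.

Our machine has words of $\Theta(\log n)$ bits. It performs an arithmetic operation, or obtains up to one word of fair bits, in unit time. We use the fact that a $\Bin(r,\frac12)$ variable with $r\le n$ can be drawn exactly in expected time $\Ot(1)$~\cite{BKPPT}; see also~\cite{FT}.

Fix $w>0$ and put
\[
p=\frac w{1+w},\qquad q=1-p,\qquad L=p^{-2/3}.
\]
In the algorithms, $p$ is a ratio of two integers of $O(\log n)$ bits. The \emph{weighted model} gives a DAG $G$ with $n$ vertices and $e(G)$ edges the probability $w^{e(G)}/Z_n(w)$, where $Z_n(w)=\sum_ma_{n,m}w^m$. It is the graphic Boltzmann model of~\cite{GGP} conditioned on the size. Robinson's formula~\cite{Rob}, \cite[\S2.1]{GGP} reads
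\begin{equation}\label{eq:rob}
Z_n(w)=n!\,q^{-\binom n2}h_n,\qquad \sum_{n\ge0}h_nz^n=\frac1{f(z)},\qquad f(z)=\sum_{k\ge0}q^{\binom k2}\frac{(-z)^k}{k!}.
\end{equation}

\subsection{Skeletons and profiles}

Consider binary matrices with $n$ rows, indexed by the vertices, and $n-1$ columns. Let $\tau(v)$ be the column of the first one in row $v$, with $\tau(v)=n$ if the row is empty. The \emph{skeleton} $x=(x_1\le\dots\le x_n)$ is the sorted list of these values. The matrix is \emph{admissible} if $x_k\ge k$ for all $k$. This is a parking condition, and encodings of this kind are known for acyclic structures~\cite{GS,Iri,GP}.

\begin{lemma}\label{lem:bij}
Admissible matrices with $m$ ones are in bijection with DAGs with $m$ edges. The DAG is computed from the list of ones in time $O(n+m)$.
\end{lemma}
\begin{proof}
List the vertices as $v_1,\dots,v_n$ by increasing $(\tau(v),v)$, using counting sort. For each one at position $(v,t)$, create the edge $v_{t+1}\to v$. If $v=v_k$, then $t\ge x_k\ge k$, so the graph is acyclic.

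Conversely, remove the sources of a DAG one at a time using a queue. Vertices that become sources simultaneously are enqueued by decreasing label. Call the vertices $v_n,\dots,v_1$ in order of removal, and put a one at $(v,t)$ for each edge $v_{t+1}\to v$. A vertex $v$ is enqueued at the start if $\tau(v)=n$, and upon the removal of $v_{\tau(v)+1}$ otherwise. So the vertices leave by decreasing $(\tau(v),v)$, and $\tau(v_k)\ge k$. By induction on the number of removals, the same observation shows that the two constructions are mutually inverse.
\end{proof}

Let $\nu(x)$ be the number of $k$ with $x_k<n$, and let $A(x)=\sum_{x_k<n}(n-1-x_k)$. A matrix with skeleton $x$ consists of an assignment of the values $x_k$ to the rows and an arbitrary content of the $A(x)$ \emph{free cells}, those to the right of a first one. The weighted model corresponds to independent Bernoulli$(p)$ entries conditioned on admissibility. Hence, given the skeleton,
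\begin{equation}\label{eq:bin}
e(G)=\nu(x)+\Bin(A(x),p)\quad\text{in distribution.}
\end{equation}

The \emph{slot} of $u\in(0,1)$ is $\min(n,\lceil\log_qu\rceil)$. For uniform $u$, it has the law of $\tau(v)$ before conditioning. A \emph{trial} of size $n$ is the decreasing rearrangement $u_1>\dots>u_n$ of $n$ independent uniform variables. It is \emph{valid} if $u_k<q^{k-1}$ for all $k$, that is, if its slots form an admissible skeleton. This has probability
\begin{equation}\label{eq:alpha}
\alpha_n=q^{n(n-1)}Z_n(w)=n!\,q^{\binom n2}h_n .
\end{equation}
Setting $y_k=u_k/q^{k-1}$ turns a valid trial into a uniform point of
\[
\Pol_n=\{y\in[0,1]^n:\ y_k\ge q\,y_{k+1}\text{ for }1\le k<n\}.
\]
We call the points of $\Pol_n$ \emph{profiles}. By~\eqref{eq:alpha}, the volume of $\Pol_n$ is $h_n$. If $y$ is a uniform profile, the slots of the numbers $q^{k-1}y_k$ form the skeleton of the weighted model. Up to scaling, $\Pol_n$ is a Pitman--Stanley polytope~\cite{SP}. Its volume is also a persistence probability of a moving average~\cite{AR}.

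\subsection{Uniform estimates}

The function $f$ is entire of order zero, and its zeros $\rho=\rho_1\le\rho_2\le\cdots$ are real and positive (see~\cite{WZ}). Thus $f(z)=\prod_j(1-z/\rho_j)$. Since $f'(z)=-f(qz)$, the smallest zero $\rho$ is simple. For $j\ge2$, put
\[
\gamma_j=\frac\rho{\rho_j-\rho},\qquad\beta_j=p\gamma_j,\qquad B=\sum_{j\ge2}\beta_j,\qquad D=\sum_{j\ge2}\frac{\beta_j^2}{1+\beta_j}.
\]
Let $Y$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with means $\gamma_2,\gamma_3,\dots$, and let $F(t)=\PP[Y\le t]$. Expanding $1/f(\rho z)$ as a product gives
\begin{equation}\label{eq:F}
h_n\rho^n=F(n)/F(0).
\end{equation}
Precise asymptotics of the zeros as $w\to0$ are given in~\cite{DPRRW}. The following bounds are enough for us, and they have a short proof.

\begin{lemma}[First zero]\label{lem:zero}
We have $\rho\le1/p$, $B=q(1-D)/(1+p)$ and $d\ln\rho/d\ln w=-B$. Moreover,
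\[
D\le1-B\le\ln(ep\rho)=O(p^{2/3}),\qquad\text{and so}\qquad B=q+O(qp^{2/3}).
\]
\end{lemma}
\begin{proof}
Insert the product formula into $f'(z)=-f(qz)$. Comparing the values of the two sides at $z=\rho$, and then their logarithmic derivatives, gives
\[
\sum_{j\ge2}\ln(1+\beta_j)=-\ln(p\rho),\qquad 2B=q\Bigl(1+\sum_{j\ge2}\frac{\beta_j}{1+\beta_j}\Bigr)=q(1+B-D).
\]
This proves the first two claims and $D\le1-B$. Put $\theta=\ln w$. Termwise differentiation shows that $\partial_\theta f=-\frac p2z^2f''$. Hence $d\ln\rho/d\theta=p\rho f''(\rho)/(2f'(\rho))=-B$.

Let $\eta=\ln(ep\rho)\le1$ and $R=\sum_j(\beta_j-\ln(1+\beta_j))\ge0$. Then $\eta=1-B+R$, and
\[
d\eta/d\theta=q-B=\eta-R-p.
\]
The largest of the $\beta_j$ is $\beta_2\le1$. Therefore $R\le\frac12\sum_j\beta_j^2\le\frac{1+\beta_2}2D\le\frac{1+\beta_2}2(\eta-R)$, which gives $R\le\min(\frac12,\frac{1+\beta_2}3)\,\eta$.

It remains to bound $\eta$ for $\theta\le0$, where $p\le e^\theta\le2p$. First, $d\eta/d\theta\ge\eta/2-e^\theta$. Integrating the derivative of $\eta e^{-\theta/2}$ from $\theta$ to $0$ gives $\eta\le3e^{\theta/2}$. As $\beta_2^2\le2D\le2\eta$, it follows that $d\eta/d\theta\ge\frac23\eta-Ce^{3\theta/4}$. Integrating the derivative of $\eta e^{-2\theta/3}$ now gives $\eta=O(e^{2\theta/3})$.
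\end{proof}

For a trial, let $N_i$ be the number of entries that are at least $q^i$. The trial is valid if and only if $N_i\le i$ for all $i$. In particular, $\alpha_j$ is non-increasing in $j$.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item For $\chi>0$, we have $1-F(1/p+\chi L)=O(\chi^{-2})$. For each fixed $K$, $F(j)$ is bounded below by a positive constant on the integers $j\ge\max(0,1/p-KL)$.
\item For $j\le1/p$, we have $\alpha_j=\Theta(1-jp+p^{1/3})$. A trial of size $j\le1/p$ satisfies $N_i\le i$ for all $i\le t$ with probability $O((t+1)^{-1/2}+\alpha_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\EE Y=B/p\le1/p$ and $\Var Y=\sum_j\gamma_j(1+\gamma_j)\le1/p+2D/p^2=O(L^2)$. Chebyshev's inequality gives the first claim. We may thus assume that $K\ge2$ and $F(1/p+KL)\ge\frac12$.

Next we prove the lower bounds. The sequence $N_t/(1-q^t)$ is a reverse martingale with mean $j$, and $N_t>t$ forces it above $1/p$. Doob's inequality gives $\alpha_j\ge1-jp$. By~\eqref{eq:alpha} and~\eqref{eq:F},
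\begin{equation}\label{eq:ratio}
\frac{F(j+1)}{F(j)}\cdot\frac{\alpha_j}{\alpha_{j+1}}=\frac\rho{(j+1)q^j},
\end{equation}
and both factors on the left are at least $1$. Suppose that $p$ is small in terms of $K$, and that $jp=1+\delta$ with $|\delta|\le Kp^{1/3}$. The logarithm of the right side is then
\[
\ln(ep\rho)+\delta-\ln(1+\delta+p)+O(p)=O(K^2p^{2/3}).
\]
So both $F(j)$ and $\alpha_j$ vary by a bounded factor over the window $|j-1/p|\le KL$. Since $\alpha_{\lfloor1/p-L\rfloor}\ge p^{1/3}$, both lower bounds follow. If instead $p$ is bounded away from $0$, use $F(0)=\prod_j(1+\gamma_j)^{-1}\ge e^{-1/p}$ and $\alpha_j\ge q^{j(j-1)}$. Here $q\ge\frac12$ whenever $2\le j\le1/p$.

For the upper bounds, take $t\ge1$ and condition on $N_t=k\le t$. The $k$ corresponding values $\lceil\log_qu\rceil$ are independent and stochastically smaller than the uniform law on $[1..t]$. For uniform values, the event that $N_i\le i$ for all $i\le t$ has probability $(t+1-k)(t+1)^{k-1}/t^k$, by the enumeration of parking functions~\cite{KW}. The probability we seek is therefore at most $e\,\EE(t+1-N_t)^+/(t+1)$. Now $\Var N_t\le t$ and $0\le t-\EE N_t\le t(1-jp)+pt^2/2$, so it is $O(t^{-1/2}+1-jp+pt)$. Since it is non-increasing in $t$, we may replace $t$ by $\min(t,\lceil L\rceil)$. Both upper bounds follow.
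\end{proof}

\subsection{Drawing with few random bits}

We use randomness recycling, for which we refer to Draper and Saad~\cite{DS}, in the following form.

\begin{lemma}[Recycling]\label{lem:recycle}
For every $c$ there is a $C$ with the following property. Suppose that an algorithm makes at most $n^c$ draws on average, from adaptively chosen laws on at most $n^c$ values, whose probabilities are rationals computable in time $n^c$. Suppose that each law is uniform, or is given by a table of approximations within $n^{-C}$, where omitted values are approximated by $0$.

Then, after linear preprocessing of each table, every draw can be made exactly in expected time $O(1)$. At the end, the algorithm holds an integer $M=n^{O(1)}$ and an integer $Z$ that is uniform in $[0..M-1]$ given $M$ and the outcomes. The expected number of bits read is at most the expected sum of the entropies of the laws, plus $\EE\log_2M+o(1)$.
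\end{lemma}
\begin{proof}
Start from $(Z,M)=(0,1)$. To draw uniformly among $d\le n^C$ values, append fresh bits to $Z$ until $M\ge n^{3C}$. If $Z\ge d\lfloor M/d\rfloor$, which has probability at most $n^{-2C}$, reset the pair and start again. Otherwise return $Z\bmod d$ and keep $(\lfloor Z/d\rfloor,\lfloor M/d\rfloor)$.

For a tabulated law $\pi$, take $d=n^C$ and compute integers $d_i\ge0$ with $d\pi_i-3\le d_i\le d\pi_i$. Cut $[0..d-1]$ into intervals of lengths $d_i$ and a remainder. Draw a uniform element and locate it with a guide table~\cite[\S III.2]{Dev}, in expected constant time. If it lies in interval $i$, return $i$ and append its offset in that interval to $Z$, which multiplies $M$ by $d_i$. It lies in the remainder with probability at most $3n^{c-C}$. In that case, draw from the law proportional to $d\pi_i-d_i$ with exact arithmetic and fresh bits.

Apart from rounding and these rare events, the number of bits read minus $\log_2M$ increases by $\log_2d$ in a uniform draw and by $\log_2(d/d_i)$ in a tabulated one. The mean of the latter is within $O(n^{c-C}\log n)$ of the entropy of $\pi$. For large $C$, all errors add up to $o(1)$.
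\end{proof}

The next lemma corrects a Bernoulli word so that it has the right weight, an idea discussed in~\cite{BD}.

\begin{lemma}[Subsets]\label{lem:subset}
Let $0\le j\le A\le n^2$ and $j'=\min(j,A-j)$. A uniform $j$-subset of $[1..A]$ can be drawn, in sorted order, in expected time $O(n+j)$. The expected number of bits is at most $\log_2\binom Aj+O((1+\sqrt{j'})\log n)$.
\end{lemma}
\begin{proof}
By taking complements, assume that $0<\theta=j/A\le\frac12$. Keep each element independently with probability $\theta$. Then add or remove uniform elements until $j$ remain. The result is uniform by symmetry. There are $O(\sqrt j)$ corrections on average, and each costs $O(\log n)$ time and bits.

The kept elements are generated through their geometric gaps, of which $j+1$ are drawn on average. Let $K=\lceil\theta^{-1/2}\rceil\le n$, and write a gap as $G_0+KG_1+K^2G_2$ with $0\le G_0,G_1<K$. These three digits are independent. The first two are drawn from tables of size $K$, and the last takes $O(1)$ Bernoulli draws on average. If $H_2$ is the binary entropy function, the total entropy is $(j+1)H_2(\theta)/\theta\le\log_2\binom Aj+O(\log n)$. Apply Lemma~\ref{lem:recycle}.
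\end{proof}

\section{Sampling profiles by splicing}\label{sec:splice}

By Lemma~\ref{lem:est}, rejection from trials is reasonable up to size $1/p$. We reach larger sizes by splicing.

\subsection{The splicing bijection}

Let $0\le\ell<n_1,n_2$, and put $n=n_1+n_2-\ell$ and $a=n_1-\ell$. Index $y\in\Pol_{n_1}$ by $[1..n_1]$ and $y'\in\Pol_{n_2}$ by $[a+1..n]$, so that they overlap in $\ell$ positions. Their \emph{junction}, if it exists, is the least $k\in[a..n_1]$ such that $y_k\ge qy'_{k+1}$. In that case we set
\[
\zeta=(y_1,\dots,y_k,y'_{k+1},\dots,y'_n),\qquad\zeta'=(y'_{a+1},\dots,y'_k,y_{k+1},\dots,y_{n_1}).
\]

\begin{theorem}[Splicing]\label{thm:splice}
The map $(y,y')\mapsto(\zeta,\zeta')$ is a volume-preserving bijection from the pairs that have a junction onto $\Pol_n\times\Pol_\ell$. Hence two independent uniform profiles have a junction with probability
\[
\frac{h_nh_\ell}{h_{n_1}h_{n_2}}\ge F(\ell),
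\]
and, given that they do, $\zeta$ is uniform in $\Pol_n$.
\end{theorem}
\begin{proof}
Clearly $\zeta\in\Pol_n$. For $\zeta'$, only the inequality $y'_k\ge qy_{k+1}$ needs checking, and only when $a<k<n_1$. It holds because the minimality of $k$ gives $qy'_k>y_{k-1}\ge q^2y_{k+1}$.

Conversely, take any $\zeta\in\Pol_n$ and any $\zeta'\in\Pol_\ell$, indexed by $[a+1..n_1]$. Put $\zeta'_{n_1+1}=0$. Then there is always a least $k\in[a..n_1]$ with $\zeta_k\ge q\zeta'_{k+1}$. Exchange the entries after position $k$:
\[
y=(\zeta_1,\dots,\zeta_k,\zeta'_{k+1},\dots,\zeta'_{n_1}),\qquad y'=(\zeta'_{a+1},\dots,\zeta'_k,\zeta_{k+1},\dots,\zeta_n).
\]
These are profiles, by the same argument as before.

In both directions, the exchange does not affect the tests at the indices below $k$. After the exchange, the test at $k$ compares consecutive entries of a profile, or compares an entry with $0$, so it succeeds. The index $k$ is thus preserved, and the two maps are mutually inverse. For each $k$ they permute coordinates, so they preserve volume. Finally, by~\eqref{eq:F}, the ratio of volumes is $F(n)F(\ell)/(F(n_1)F(n_2))$, and $F(n)\ge F(n_1)$.
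\end{proof}

\subsection{The sampler}

Put $b=\lfloor1/p\rfloor$, $\Lambda=\lceil b^{2/3}\rceil=\Theta(L)$ and $n_0=b-\Lambda\ge0$. In Algorithm~\ref{alg:profile}, the overlap exceeds $n_0$ by enough to make failures rare, but by little enough that few entries are wasted.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Fn{\Profile{$n$}}{
  \If{$n\le b$}{
    draw trials of size $n$ until one is valid\;
    \KwRet{its profile}\;
  }
  $\ell\gets n_0+\lfloor\frac12\sqrt{(n-n_0)\Lambda}\rfloor$\;
  $(n_1,n_2)\gets(\lceil(n+\ell)/2\rceil,\lfloor(n+\ell)/2\rfloor)$\;
  \Repeat{$y$ and $y'$ have a junction}{
    $y\gets$ \Profile{$n_1$}\;
    $y'\gets$ \Profile{$n_2$}\;
  }
  \KwRet{the spliced profile $\zeta$}\;
}
\caption{Uniform sampler for $\Pol_n$}\label{alg:profile}
\end{algorithm}

A call with $n\le b$ is a \emph{base call}, and one pass through the \textbf{repeat} loop is an \emph{attempt}.

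\begin{lemma}[Correctness of Algorithm~\ref{alg:profile}]\label{lem:profile}
The algorithm returns a uniform point of $\Pol_n$. If $n>b$, then:
\begin{enumerate}
\item the recursion has depth $O(\log n)$, and each attempt succeeds with probability at least $c$;
\item each base call has a size $j\in[b/3,b]$ with $\alpha_j=\Theta(p^{1/3})$;
\item the expected number of base calls is $O(n/L)$;
\item if $p>\frac12$, the expected sum of $\ell+1$ over all attempts is $O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a call with $s=n-n_0>\Lambda$, and put $s_i=n_i-n_0$ and $\chi=s/\Lambda$. We have $\ell-n_0\le(s-1)/2$ and $\ell-n_0\le s-2$. Hence $\ell<n_2\le n_1$ and $s/3\le s_i\le7s/8$. This bounds the depth. It also shows that base sizes lie in $[n_0+\Lambda/3,b]$, so Lemma~\ref{lem:est} gives item~2. Uniformity follows from Theorem~\ref{thm:splice} by induction.

Since $\ell\ge1/p-CL+c\sqrt\chi L$, Lemma~\ref{lem:est} gives $1/F(\ell)=1+O(1/\chi)$, which completes item~1. Charge $1$ for each base call and $\sqrt\chi$ for each attempt, and let $T(s)$ be the expected total charge. Then
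\[
T(s)\le(1+O(1/\chi))\bigl(T(s_1)+T(s_2)+\sqrt\chi\bigr),\qquad s_1+s_2\le s(1+\chi^{-1/2}).
\]
So $r(s)=\max(1,T(s)\Lambda/s)$ satisfies $r(s)\le(1+O(\chi^{-1/2}))\max_ir(s_i)$, and $r\le3$ for base calls. Along any branch, $\chi$ decreases geometrically. The product of these factors is therefore bounded, and $T(s)=O(s/\Lambda)$. This proves item~3. For $p>\frac12$ we have $\Lambda=1$, $n_0=0$ and $\ell+1\le2\sqrt\chi$, which gives item~4.
\end{proof}

\subsection{Finding junctions quickly}\label{sec:search}

Generating every trial in full would be too slow when $p$ is small. We show that very few entries need to be inspected.

Both tests in Algorithm~\ref{alg:profile} look for the first index $k$ in an interval such that $u_k\ge v_{k+1}$, where $u$ and $v$ are non-increasing. For a junction, $u_k=q^{k-1}y_k$ and $v_k=q^{k-1}y'_k$. For validity, $u$ is the trial and $v_{k+1}=q^{k-1}$.

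Let $\varphi(t)$ be the first index $k$ of the interval with $t\ge v_{k+1}$. If there is none, let $\varphi(t)$ be the integer just after the interval. Put $d_k=\varphi(u_k)-k$, so that the solutions are the indices with $d_k\le0$. Since $\varphi(u_k)$ is non-decreasing in $k$, there is no solution in $[k..k+d_k-1]$ when $d_k>0$. We therefore start at the left end, compute $d_k$ by binary search, and jump to $k+d_k$. We repeat this until $d_k\le0$ or the interval is exhausted.

\begin{lemma}\label{lem:jump}
This search makes $O(\log^2n)\bigl(1+\sum_k1/d_k\bigr)$ comparisons. The sum is over the indices preceding the first solution, or over the whole interval if there is none.
\end{lemma}
\begin{proof}
Let $\delta$ be a power of two. The visited indices with $\delta\le d_k<2\delta$ are at least $\delta$ apart. For each of them but the first, the $\delta$ indices $i\in(k-\delta,k]$ lie in the interval and satisfy $1\le d_i\le d_k+k-i<3\delta$. These disjoint groups each contribute at least $\frac13$ to the sum. There are $O(\log n)$ values of $\delta$, and each visit costs $O(\log n)$ comparisons.
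\end{proof}

\begin{lemma}\label{lem:trial}
Let $p\le\frac12$ and $1/(6p)\le j\le\min(n,1/p)$. In a trial of size $j$, let $J$ be the first index with $u_J\ge q^{J-1}$, or $j+1$ if there is none. For every measurable $\psi\colon(0,1)\to\mathbb Z$,
\[
\EE\sum_{k<J}\frac1{1+|\psi(u_k)-k|}=\Ot(1+\alpha_jp^{-1/2}),
\]
uniformly in $\psi$.
\end{lemma}
\begin{proof}
We may assume that $j\ge4$. The left side is $j$ times the expected contribution of one given variable $U$ of the unsorted sample. The event $U\in(q^{t+1},q^t]$ has probability $pq^t\le q^t/j$. The case $t=0$ contributes at most $1$ in total. Now fix such a $U$ with $t\ge1$, and put $\hat t=\min(t,1/p)$ and $t'=\lfloor\min(t,j)/2\rfloor$.

Expose those of the other $j-1$ variables that exceed $q^{t'}$. The variable $U$ contributes only if they satisfy $N_i\le i$ for all $i\le t'$. By Lemma~\ref{lem:est}, this has probability $O(\hat t^{-1/2}+\alpha_j)$. On this event, at least $j-1-t'\ge j/4$ variables remain, and they are uniform in $(0,q^{t'})$. The rank of $U$ is then a shifted binomial variable with variance at least
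\[
\tfrac j4\,q^{t+1}(1-q^{t/2})\ge c\,q^t\hat t.
\]
Its atoms are $O((q^t\hat t)^{-1/2})$, so the conditional expected contribution of $U$ is $O((q^t\hat t)^{-1/2}\log n)$. The total is at most
\[
1+C\log n\sum_{t\ge1}q^{t/2}\bigl(\hat t^{-1}+\alpha_j\hat t^{-1/2}\bigr)=\Ot(1+\alpha_jp^{-1/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comp}
If $1/(2n)\le p\le\frac12$, Algorithm~\ref{alg:profile} makes $\Ot(np^{1/6})$ comparisons on average.
\end{lemma}
\begin{proof}
All trial sizes satisfy the hypothesis of Lemma~\ref{lem:trial}. With Lemma~\ref{lem:jump}, it shows that a validity test costs $\Ot(1+\alpha_jp^{-1/2})$ on average. If $n\le b$, there are $1/\alpha_n=O(p^{-1/3})$ trials on average. The total cost is then $\Ot(p^{-1/2})$, which is within the bound.

If $n>b$, Lemma~\ref{lem:profile} shows that there are $O(np^{1/3})$ trials on average. Each validity test costs $\Ot(p^{-1/6})$, for a total of $\Ot(np^{1/6})$.

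It remains to treat the junctions. Consider one attempt and condition on $y'$, which fixes $\varphi$. Each entry $u_k=q^{k-1}y_k$ equals $q^o\tilde u_{k-o}$ for some valid trial $\tilde u$ drawn during the call that produced $y$. The offset $o$ depends only on the position of that trial in the recursion, so it is known before the trial is drawn. With $\psi(t)=\varphi(q^ot)-o$, we have $d_k=\psi(\tilde u_{k-o})-(k-o)$.

Hence $\sum_k1/d_k$ is at most twice the total of the sums in Lemma~\ref{lem:trial}, taken over \emph{all} trials of that call. Each trial is independent of $y'$ and of the earlier trials. By Wald's identity, the expected search cost is $\Ot(p^{-1/6})$ times the expected number of trials in the call. Since each trial belongs to $O(\log n)$ nested calls, all junction searches together cost $\Ot(np^{1/6})$ on average.
\end{proof}

\subsection{Lazy evaluation}

We now implement the comparisons with fair bits. Trials are revealed on demand by binomial splitting, as in local-access generators~\cite{BRY}.

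\begin{lemma}[Complexity of Algorithm~\ref{alg:profile}]\label{lem:skeleton}
If $np\ge\frac12$, the skeleton of the weighted model can be drawn exactly in expected time $O(n+n^2p)$. The expected number of bits is $O(n\log\log n)+\Ot(np^{1/6})$ if $p\le\frac12$, and $O(n)$ if $p>\frac12$.
\end{lemma}
\begin{proof}
A trial is stored as a binary tree of dyadic intervals. Each interval carries the number of entries it contains, and initially only the root $(0,1)$ is present. Splitting a leaf with $r$ entries takes one $\Bin(r,\frac12)$ draw. Given all that has been revealed, the entries in each leaf are independent and uniform in it. A profile is stored as the tree of its junctions, so an entry is traced back to its trial in time $O(\log n)$.

\emph{Precision.} Every comparison is between a variable $U$ and either $q^iU'$ or $q^i$, where $U'$ is another variable and $0\le i\le n$. We split the leaves concerned until their enclosures decide the comparison. Let $2^{-\Delta}$ be the least of all numbers $|U-q^iU'|$ and $|U-q^i|$ formed from the variables of the run. Deciding a comparison, or isolating an entry in its own leaf, takes $O(\Delta)$ splits and fixed-point arithmetic on $O(\Delta+\log n)$ bits.

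Let $V$ be the number of variables in the run. Then $\EE V^2=n^{O(1)}$. Indeed, this holds for base calls, and by Minkowski's inequality and Lemma~\ref{lem:profile}, the $L^2$ norm grows by a bounded factor at each of the $O(\log n)$ levels. A union bound over the first $2^{t/4}$ variables now gives $\PP[\Delta>t]\le n^{O(1)}2^{-t/4}$. The whole computation, including the steps below, costs at most $V$ times a polynomial in $n$ and $\Delta$. By the Cauchy--Schwarz inequality, the event $\Delta>C\log n$ contributes $o(1)$ to the expected cost when $C$ is large. Outside this event, a comparison costs $\Ot(1)$ time and bits.

\emph{The case $p\le\frac12$.} By Lemma~\ref{lem:comp}, the profile is obtained at cost $\Ot(np^{1/6})$. We still need its slots. The profile is a concatenation of runs of consecutive entries of trials, and there are $O(1+n/L)$ runs on average. Mark the two ends of each run, and also every $g$-th entry, where $g$ is a power of $\log n$. Isolate each marked entry and find its slot by binary search. For $g$ large enough, this costs $O(n)+\Ot(n/L)$ time and bits.

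Every unmarked entry now lies in a leaf situated between two consecutive marked entries of its run. Such a leaf contains at most $g$ entries, all of which belong to the run. After scaling by the factor $q^o$ of their trials, these leaves are disjoint intervals. So if leaf $I$ meets $\kappa_I$ slots, then $\sum_I(\kappa_I-1)\le n$.

Scan the leaves in order, along with a table of the powers of $q$. For each leaf, tabulate the law of the slot of a uniform point in it, and draw the slots of its entries by Lemma~\ref{lem:recycle}. Then apply counting sort. This takes time $O(n)$. An entry of $I$ has entropy at most $\log_2\kappa_I$, and the average of $\kappa_I$ over the entries is at most $1+g$. By concavity, $O(n\log\log n)$ bits suffice. Finally, $\Ot(np^{1/6})=O(n+n^2p)$, as one sees by treating $p\le n^{-1/2}$ and $p>n^{-1/2}$ separately.

\emph{The case $p>\frac12$.} Each trial is a single variable and is valid. We find junctions by testing $k=a,a+1,\dots$ in turn, which takes $O(n)$ comparisons on average by Lemma~\ref{lem:profile}. We find $x_k$ by comparing $y_k$ with $q,q^2,\dots$, which takes at most $x_k-k+1$ comparisons. Now $x_k-k\le\log_2(1/y_k)$, and $h_n\ge\rho^{-n}\ge2^{-n}$ by~\eqref{eq:F}. Since $\prod_ky_k^{-1/2}$ has integral $2^n$ over the unit cube, Jensen's inequality gives
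\begin{equation}\label{eq:area}
\EE\sum_k(x_k-k)\le2\log_2\EE\prod_ky_k^{-1/2}\le2\log_2(2^n/h_n)\le4n.
\end{equation}
There are thus $O(n)$ comparisons on average, which take time $\Ot(n)$.

Each comparison reads $O(1)$ new bits on average, whatever was revealed before. Indeed, let $\lambda$ be the length of the larger of the two current enclosures. After $i$ more bits of each variable, the comparison is still open only if its two sides are within $O(2^{-i}\lambda)$ of each other. This has probability $O(2^{-i})$.
\end{proof}

\section{Exact size sampling}\label{sec:exact}

Put $H=\log_2a_{n,m}$. The case $m=0$ is trivial. For $m=\binom n2$, a uniform DAG is a uniform permutation, which is covered by the Fisher--Yates shuffle and Lemma~\ref{lem:recycle}. We split the remaining range at $m=(n-1)/2$.

\subsection{Few edges}

\begin{lemma}\label{lem:sparse}
Theorem~\ref{thm:main} holds for $1\le m\le(n-1)/2$.
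\end{lemma}
\begin{proof}
We draw uniform matrices with $m$ ones until one is admissible. Let $C_t$ be the number of ones in the first $t$ columns. A matrix can violate admissibility at column $t$ only if $C_t>t$. The sequence $C_t/t$ is a reverse martingale with mean at most $\frac12$. By Doob's inequality, a matrix is admissible with probability at least $\frac12$. In particular,
\[
m\log_2n\le\log_2\binom{n(n-1)}m\le H+1.
\]

To save bits, we generate each matrix in two stages. Let $t_0=\lceil\sqrt n\rceil$. First draw $C_{t_0}$ by $m$ Bernoulli draws, which simulate sampling without replacement. Place these $C_{t_0}$ ones, and restart if the first $t_0$ columns already violate admissibility. By Lemmas~\ref{lem:recycle} and~\ref{lem:subset}, this stage uses $O((1+m/\sqrt n)\log n)$ bits on average. Then place the other ones and test the whole matrix. This second stage uses at most $H+O(\sqrt m\log n)$ bits on average.

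By Kolmogorov's inequality, $C_t>t$ for some $t\ge t_0$ with probability at most $4\Var(C_{t_0})/t_0^2\le2/t_0$. So the first stage is run at most twice on average, and the second $1+O(n^{-1/2})$ times. Both take expected time $O(n+m)$, and the total number of bits is $(1+o(1))H$ as $m\to\infty$.
\end{proof}

\subsection{Tuning the weight}

From now on, $(n-1)/2<m<\binom n2$. Define
\[
\mu(p)=p\binom n2+\min_{r\in[0..n]}\Bigl\{p\binom r2+(n-r)q\Bigr\}.
\]
The minimum is attained at $r=\min(n,\lfloor1/p\rfloor)$. The function $\mu$ is continuous and piecewise linear, with $\mu(0)=0$ and $\mu(1)=\binom n2$. By trying its $n$ pieces, we find in time $O(n)$ a ratio $p$ of $O(\log n)$-bit integers with $\mu(p)=m$. We have $p\binom n2\le m\le pn(n-1)$, so $np>\frac12$ and $n^2p=\Theta(m)$. Put $\sigma=n\sqrt{pq}$. Then $\sigma^2\ge n/4$ if $p\le\frac12$, and $\sigma^2\ge\binom n2-m\ge1$ otherwise.

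\begin{lemma}[Concentration]\label{lem:conc}
In the weighted model, $\EE\exp(|e(G)-m|/\sigma)=O(1)$.
\end{lemma}
\begin{proof}
Fix $r=\min(n,\lfloor1/p\rfloor)$. Let primes refer to a weight $w'$ with $|\ln(w'/w)|\le1/\sigma$. Since $dp/d\ln w=pq$, we have $p'=\Theta(p)$, $q'=\Theta(q)$ and $|p'-p|=O(pq/\sigma)=O(p^{3/2})$. Hence $|1/p'-1/p|=O(L)$ and $r|p'-p|=O(p^{1/2})$. By \eqref{eq:rob}, \eqref{eq:alpha} and~\eqref{eq:F},
\[
Z_n(w)=\frac{n!}{r!}\,q^{-\binom n2-\binom r2}\rho^{r-n}\,\alpha_r\,\frac{F(n)}{F(r)},
\]
and the same formula holds for $w'$.

Lemma~\ref{lem:est} and the monotonicity of $\alpha'_j$ give $\alpha'_r=O(\alpha_r)$. Also $F'(n)/F'(r)=O(1)$, because either $r=n$ or $r\ge1/p'-O(L)$, while $F(n)/F(r)\ge1$. By Lemma~\ref{lem:zero}, the derivative of $\ln\bigl(q'^{-\binom n2-\binom r2}\rho'^{\,r-n}\bigr)$ with respect to $\ln w'$ is
\[
p'\binom n2+p'\binom r2+(n-r)B'=\mu(p)+O\bigl(n^2pq/\sigma+nqp^{2/3}\bigr)=m+O(\sigma).
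\]
Integrating, we obtain $\ln\EE e^{\pm e(G)/\sigma}=\ln\bigl(Z_n(we^{\pm1/\sigma})/Z_n(w)\bigr)\le\pm m/\sigma+O(1)$.
\end{proof}

\subsection{Rejection sampling}

By~\eqref{eq:bin}, we can impose $e(G)=m$ before drawing any free cell. It suffices to accept the skeleton with probability proportional to a binomial atom, as in probabilistic divide-and-conquer~\cite{AD}. This atom can be too large when there are few free cells, so we set that case aside. Put $A_0=\lceil n^2/2000\rceil$, and call a DAG \emph{exceptional} if its skeleton has $A(x)<A_0$.

\begin{lemma}\label{lem:exc}
For $n/4\le m'\le\binom n2$, the fraction of exceptional DAGs among those with $m'$ edges is at most $2^{-n}$. This fraction can be computed in polynomial time, and a uniform exceptional DAG with $m'$ edges, if there is one, can be drawn in expected polynomial time.
\end{lemma}
\begin{proof}
There are at most $2^n$ choices for the set of non-empty rows. If there are $\nu$ such rows, their numbers $n-\tau(v)$ are positive and have sum at most $A_0+n$. The number of exceptional DAGs is therefore at most
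\[
2^n\sum_\nu\binom{A_0+n}\nu\binom{A_0}{m'-\nu}=2^n\binom{2A_0+n}{m'}.
\]
On the other hand, $a_{n,m'}\ge\binom{\binom n2}{m'}$ and $2A_0+n\le2^{-8}\binom n2$. The fraction is thus at most $2^{n-8m'}\le2^{-n}$.

For the other claims, count the admissible maps $\tau$ by dynamic programming over the columns $t$. The state is the number of rows with $\tau(v)\le t$, together with their number of free cells. Weight each final state by $\binom A{m'-\nu}$, and apply the recursive method.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\Fn{\UnifDAG{$n,m$}}{
  let $\varepsilon$ be the fraction of exceptional DAGs among those with $m$ edges\;
  with probability $\varepsilon$, \KwRet{a uniform exceptional DAG with $m$ edges}\label{line:exc}\;
  solve $\mu(p)=m$, and let $Q$ be the largest atom of $\Bin(A_0,p)$\;
  \Repeat{$x$ is accepted}{
    $x\gets$ the skeleton of \Profile{$n$}\;
    if $A(x)\ge A_0$, accept $x$ with probability $\PP[\Bin(A(x),p)=m-\nu(x)]/Q$\label{line:acc}\;
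  }
  assign the values $x_k<n$ to rows by a uniform injection, and place the first ones\label{line:label}\;
  put ones in a uniform subset of $m-\nu(x)$ free cells\label{line:fill}\;
  \KwRet{the DAG given by Lemma~\ref{lem:bij}}\;
}
\caption{Uniform sampler for DAGs with $n$ vertices and $m$ edges, $(n-1)/2<m<\binom n2$}\label{alg:main}
\end{algorithm}

In line~\ref{line:exc} of Algorithm~\ref{alg:main}, we compare fresh bits with the binary expansion of $\varepsilon$. The value of $\varepsilon$ is computed only if the first $n$ bits are all zero, so this line has expected cost $O(1)$.

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:ok}
The output is uniform among the DAGs with $n$ vertices and $m$ edges. Each round of the loop accepts with probability at least $c$.
\end{lemma}
\begin{proof}
The largest atom of $\Bin(A,p)$ is non-increasing in $A$, so line~\ref{line:acc} uses a genuine probability. By~\eqref{eq:bin}, a round leads to each non-exceptional DAG with $m$ edges with the same probability $w^m/(Z_n(w)Q)$. Together with line~\ref{line:exc}, this proves uniformity. Since $Q=O(1/\sigma)$, it remains to show that the weighted model gives mass at least $c/\sigma$ to these DAGs.

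By Lemma~\ref{lem:conc} and Jensen's inequality, $|\nu(x)+pA(x)-m|\le C\sigma$ with probability at least $\frac34$. Since $\sigma=O(\sqrt m)$, the same lemma gives $e(G)\ge n/4$ with probability $1-o(1)$. So $A(x)\ge A_0$ with probability $1-o(1)$, by Lemma~\ref{lem:exc}. When both conditions on $x$ hold, $\Bin(A(x),p)$ has variance $\Theta(\sigma^2)$ and its mean is within $C\sigma$ of $m-\nu(x)$. The local de Moivre--Laplace theorem then gives the bound, provided that $\sigma$ exceeds some constant $\sigma_0$.

If $\sigma\le\sigma_0$, then $q=\Theta(n^{-2})$ and $\binom n2-m\le\sigma_0^2$. The cube $(q,1]^n$ lies in $\Pol_n$ and has volume $1-o(1)$. So with probability $1-o(1)$ we have $x_k=k$ for all $k$, whence $\nu(x)=n-1$ and $A(x)=\binom{n-1}2$. By Poisson approximation, exactly $\binom n2-m$ free cells are then empty with probability at least $c$.
\end{proof}

\begin{lemma}[Complexity of Algorithm~\ref{alg:main}]\label{lem:cost}
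The algorithm runs in expected time $O(n+m)$ and reads $(1+o(1))H$ random bits on average.
\end{lemma}
\begin{proof}
There are $O(1)$ rounds on average, and each skeleton takes expected time $O(n+m)$ by Lemma~\ref{lem:skeleton}. The probability in line~\ref{line:acc} is approximated within $n^{-C}$ by $O(n+m)$ floating-point operations on $O(\log n)$ bits. Lemma~\ref{lem:recycle} then makes the draw exact. Line~\ref{line:label} is a partial Fisher--Yates shuffle, and line~\ref{line:fill} uses Lemma~\ref{lem:subset}. This proves the time bound.

For the bits, note that $H\ge cn\log n$. Indeed, $a_{n,m}\ge n!$ if $m\ge n-1$, by considering DAGs with a Hamiltonian path, and $a_{n,m}\ge\binom{\binom n2}m$ always. The latter bound also gives $H\ge cn^2p$ when $p\le\frac12$. By Lemma~\ref{lem:skeleton}, the loop therefore reads $o(H)$ bits.

Let $\xi_t$ be the multiplicity of $t$ in the accepted skeleton. The number of DAGs with $m$ edges and this skeleton is
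\[
\frac{n!}{\xi_1!\cdots\xi_n!}\binom{A(x)}{m-\nu(x)}\le2^H .
\]
Line~\ref{line:label} has entropy $\log_2(n!/\xi_n!)$, and in Lemma~\ref{lem:subset} we have $j'\le H$. So lines~\ref{line:label} and~\ref{line:fill} read at most $H+\EE W+O(\sqrt H\log n)$ bits on average, where $W=\sum_{t<n}\log_2\xi_t!$. By Lemma~\ref{lem:ok}, the accepted skeleton has bounded density with respect to the weighted model. It thus suffices to prove $\EE W=o(H)$ in that model.

Suppose that $p\le\frac12$. Given the other rows, admissibility is just a lower bound on $\tau(v)$. Hence $\tau(v)$ takes any given value $t<n$ with conditional probability at most $p$. On average, a given row therefore shares a value $t<n$ with at most $np$ other rows. By concavity, $\EE W\le n\log_2(1+np)=o(n\log n+n^2p)$.

If $p>\frac12$, admissibility gives $W\le\sum_t\binom{\xi_t}2\le\sum_k(x_k-k)$. So $\EE W\le4n$ by~\eqref{eq:area}.
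\end{proof}

Lemmas~\ref{lem:sparse}, \ref{lem:ok} and~\ref{lem:cost} prove Theorem~\ref{thm:main}.

\subsection{Leaving the number of edges free}

Here $w=1$. We use Robinson's root-layering, in which each layer is the set of sources left after the previous layers are removed. As in~\cite{KM}, we use the rapid convergence of the law of the layer sizes. Lemma~\ref{lem:recycle} removes the bias that this causes there.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
A DAG is determined by three pieces of data~\cite[\S3.1]{GGP}:
\begin{itemize}
\item its layers;
\item for each vertex outside the first layer, a non-empty set of parents in the previous layer;
\item an arbitrary set of edges on the $\Phi$ pairs of vertices lying in distinct, non-consecutive layers.
\end{itemize}
Let $\omega_r$ be the law of the number of sources of a uniform DAG with $r$ vertices. By Robinson's recurrence~\cite{KM}, the first layer size has law $\omega_n$. If $r\ge1$ vertices remain after a layer of size $k$, the next size is $k'$ with probability proportional to $(1-2^{-k})^{k'}\omega_r(k')$. All these probabilities are computable exactly in polynomial time.

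We now approximate them quickly. Choosing $i$ sources and a DAG on the other vertices shows that the $i$-th binomial moment of $\omega_r$ is $2^{-\binom i2}h_{r-i}/(i!\,h_r)$. By inclusion--exclusion and~\eqref{eq:F},
\[
\omega_r(k)=\sum_{i\ge k}(-1)^{i-k}\binom ik\frac{2^{-\binom i2}\rho^i}{i!}\,\frac{F(r-i)}{F(r)}.
\]
Lemma~\ref{lem:zero} gives $\rho\le2$ and $\sum_j\gamma_j\le\frac23$. Hence $\EE2^Y=\prod_j(1-\gamma_j)^{-1}\le3$ and $F(r-i)/F(r)=1-O(2^{i-r})$. So $\omega_r$ is within $O(2^{-r})$ of a limit law in total variation. The mean of $\omega_r$ is at most $\rho\le2$, so by Jensen's inequality the normalising constants above are at least $\frac14$. We can therefore use $\omega_{\min(r,r_0)}$ with $r_0=\lceil C\log n\rceil$ in the tables of Lemma~\ref{lem:recycle}. Each table is built in time $\Ot(1)$.

Using that lemma, draw the layer sizes. Then fill each layer by one Bernoulli draw per remaining label, and choose the non-empty parent sets by one Bernoulli draw per pair, always with the correct conditional probabilities. This makes $O(n^2)$ draws. By the chain rule, their total entropy is $\log_2a_n-\EE\Phi$. Exactly $\Phi$ fair bits are still needed.

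We take as many of these bits as possible from the leftover pair $(Z,M)$, following Elias~\cite{Eli}. Cut $[0..M-1]$ into blocks whose sizes are the distinct powers of two that sum to $M$, largest first. The offset of $Z$ in its block is a string of fair bits. The expected length of this string is $\log_2M$ minus the entropy of the block index. Each block is larger than all later ones together, so this index is a positive integer with mean at most $2$. Its entropy is therefore at most $2$.

All the extracted bits are used if $\Phi\ge n$. At most $n^2/4$ pairs lie in consecutive layers, so at most $n^n2^{n+n^2/4}$ DAGs have $\Phi<n$. This is an exponentially small fraction of $a_n\ge2^{\binom n2}$. The expected number of bits read is thus at most
\[
(\log_2a_n-\EE\Phi+\EE\log_2M)+\EE\Phi-(\EE\log_2M-2)+o(1)=\log_2a_n+2+o(1).\qedhere
\]
\end{proof}

\section{Implementation considerations}

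We have neither implemented the algorithms nor optimised their constants. The zeros of $f$ occur only in the analysis and are never computed. Exact arithmetic on long integers is needed only on rare events, apart from the small tables in Theorem~\ref{thm:free}.

Algorithm~\ref{alg:profile} is much simpler if every trial is drawn in full and junctions are found by scanning. By Lemma~\ref{lem:profile}, this version takes $\Ot(np^{-2/3})=\Ot(n^{5/3})$ operations. That is already $O(m)$ when $m\ge n^{7/5+\delta}$ for a fixed $\delta>0$, so lazy evaluation matters for the running time only on sparser graphs.

\section{Conclusion and perspectives}

Uniform DAGs can be generated in time linear in their size at every edge density, with an asymptotically optimal number of random bits. The key step is Theorem~\ref{thm:splice}, which enlarges exact samples without computing any partition function.

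We do not know whether the additive bound of Theorem~\ref{thm:free} can be reached in linear time when $m$ is prescribed, since our sampler does not recover the bits spent on discarded profiles. It would also be interesting to apply splicing to other classes encoded by walks under a boundary, such as acyclic automata or DAGs of bounded in-degree.

\begin{thebibliography}{99}
\bibitem{AD} R. Arratia and S. DeSalvo. Probabilistic divide-and-conquer: a new exact simulation method, with integer partitions as an example. \emph{Combin. Probab. Comput.} 25, 2016.
\bibitem{AR} F. Aurzada and K. Raschel. Persistence probabilities for MA(1) sequences with uniform innovations. arXiv:2507.04427.
\bibitem{BRY} A. S. Biswas, R. Rubinfeld and A. Yodpinyanee. Local access to huge random objects through partial sampling. \emph{ITCS}, 2020.
\bibitem{BS} M. Bladt and M. S{\o}rensen. Simple simulation of diffusion bridges with application to likelihood inference for diffusions. \emph{Bernoulli} 20, 2014.
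\bibitem{BD} O. Bodini and F. Durand. Entropic generation of binary words. arXiv:2606.13157.
\bibitem{BF} K. Bringmann and T. Friedrich. Exact and efficient generation of geometric random variates and random graphs. \emph{ICALP}, 2013.
\bibitem{BKPPT} K. Bringmann, F. Kuhn, K. Panagiotou, U. Peter and H. Thomas. Internal DLA: efficient simulation of a physical growth model. \emph{ICALP}, 2014.
\bibitem{Dev} L. Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem{DPRRW} S. Dovgal, \'E. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner. The birth of the strong components. arXiv:2009.12127.
\bibitem{DS} T. L. Draper and F. A. Saad. Efficient online random sampling via randomness recycling. arXiv:2505.18879.
\bibitem{DFLS} P. Duchon, P. Flajolet, G. Louchard and G. Schaeffer. Boltzmann samplers for the random generation of combinatorial structures. \emph{Combin. Probab. Comput.} 13, 2004.
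\bibitem{Eli} P. Elias. The efficient construction of an unbiased random sequence. \emph{Ann. Math. Statist.} 43, 1972.
\bibitem{FT} M. Farach-Colton and M.-T. Tsai. Exact sublinear binomial sampling. \emph{ISAAC}, 2013.
\bibitem{GGP} W. Gabryelski, Z. Go{\l}\k{e}biewski and M. P\'epin. Boltzmann sampling and optimal exact-size sampling for directed acyclic graphs. arXiv:2602.08471.
\bibitem{GPV} A. Genitrini, M. P\'epin and A. Viola. Unlabelled ordered DAGs and labelled DAGs: constructive enumeration and uniform random sampling. \emph{LAGOS}, 2021.
\bibitem{GS} I. Gessel and B. Sagan. The Tutte polynomial of a graph, depth-first search, and simplicial complex partitions. \emph{Electron. J. Combin.} 3(2), 1996.
\bibitem{GV} I. Gessel and G. Viennot. Binomial determinants, paths, and hook length formulae. \emph{Adv. Math.} 58, 1985.
\bibitem{GP} M. Gruda and Y. Peled. Asymptotic enumeration of minimally $d$-rigid graphs. arXiv:2611.39673.
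\bibitem{Iri} B. Iriarte Giraldo. Acyclic orientations and spanning trees. arXiv:1412.8114.
\bibitem{KMcG} S. Karlin and J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9, 1959.
\bibitem{KY} D. E. Knuth and A. C. Yao. The complexity of nonuniform random number generation. In \emph{Algorithms and Complexity}, Academic Press, 1976.
\bibitem{KW} A. G. Konheim and B. Weiss. An occupancy discipline and applications. \emph{SIAM J. Appl. Math.} 14, 1966.
\bibitem{KM} J. Kuipers and G. Moffa. Uniform random generation of large acyclic digraphs. \emph{Stat. Comput.} 25, 2015.
\bibitem{MDB} G. Melan\c con, I. Dutour and M. Bousquet-M\'elou. Random generation of directed acyclic graphs. \emph{Electron. Notes Discrete Math.} 10, 2001.
\bibitem{NW} A. Nijenhuis and H. S. Wilf. \emph{Combinatorial Algorithms}. Academic Press, 1978.
\bibitem{PV} M. P\'epin and A. Viola. Asymptotic analysis and efficient random sampling of directed ordered acyclic graphs. arXiv:2303.14710.
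\bibitem{Rob} R. W. Robinson. Counting labeled acyclic digraphs. In \emph{New Directions in the Theory of Graphs}, Academic Press, 1973.
\bibitem{Sta} R. P. Stanley. Acyclic orientations of graphs. \emph{Discrete Math.} 5, 1973.
\bibitem{SP} R. P. Stanley and J. Pitman. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. \emph{Discrete Comput. Geom.} 27, 2002.
\bibitem{TVK} T. Talvitie, A. Vuoksenmaa and M. Koivisto. Exact sampling of directed acyclic graphs from modular distributions. \emph{UAI}, 2019.
\bibitem{WZ} L. Wang and C. Zhang. Zeros of the deformed exponential function. \emph{Adv. Math.} 332, 2018.
\end{thebibliography}

\end{document}
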